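\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wid}{\widetilde}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\Diag}{diag}
\DeclareMathOperator{\supp}{supp}

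\begin{document}

\title{\bf Stability and sharp convergence of the uniaxial PML method for thermoelastic wave scattering at every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the uniaxial perfectly matched layer (PML) approximation of time-harmonic thermoelastic obstacle scattering in three dimensions, with a Dirichlet condition on the outer boundary. Once the layer is thick or strong enough, the truncated problem is shown to be uniquely solvable, with a uniform stability constant. This holds at every frequency, for all physical material parameters and for every stretching angle in $(0,\pi/2)$. The error is $O(L^{-1}e^{-2\beta L})$, where $L$ is the stretched distance to the boundary and $\beta$ is the attenuation rate of the least damped wave, and a matching lower bound is proved. (If the two compressional wave numbers coincide, the upper bound has $L$ in place of $L^{-1}$.) The previous theory excluded a discrete set of frequencies and constrained both the material and the layer. Our results also cover purely elastic waves. The proof combines dilation analyticity, quadratic estimates on Lipschitz curves and a deformation of the PML contour.
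\end{abstract}

\section{Introduction}

This paper deals with the scattering of time-harmonic thermoelastic waves by an obstacle on which the displacement and the temperature vanish. The model couples the Navier equation to the heat equation. It carries an undamped shear wave and two damped compressional waves; see \cite{Cakoni,Kupradze,Wang} for its analysis and numerical solution.

To compute the scattered field one must replace the exterior domain by a bounded one. B\'erenger's perfectly matched layer (PML) \cite{Berenger} does this by continuing the coordinates into the complex plane, where outgoing waves decay, and then cutting the domain off. The uniaxial PML stretches each Cartesian coordinate separately. It is convenient in practice, but near a face of the outer box it does not damp waves that travel parallel to that face. The main issue in its analysis is therefore the stability of the truncated problem.

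For acoustic and electromagnetic waves, convergence is known for spherical layers \cite{LS,GLS} and for uniaxial layers \cite{BP2012,BP2013,KP}. Frequency-explicit results for the Helmholtz equation with a uniaxial layer have recently appeared in \cite{AGS,LWY}. The stability proofs in \cite{BP2012,BP2013,AGS} reflect the solution across the outer boundary. This is not possible for elastic waves with a Dirichlet condition, because of mode conversion. Spherical layers were analysed for elastic waves in \cite{BPT} and for poroelastic waves in \cite{YWZ2}. For the elastic uniaxial PML, Chen, Xiang and Zhang \cite{CXZ} proved convergence by changing to a mixed boundary condition that permits reflection. They use the stretching
\[
\wid x_j=x_j+(\zeta+\ii)\int_0^{x_j}\al_j(t)\,dt,\qquad 0\le\al_j\le\al_0,
\]
and require $\zeta\ge\sqrt{(\la+2\mu)/\mu}$ to obtain ellipticity.

The closest work to ours is that of Yin, Wei and Zhang \cite{YWZ}, who treat the thermoelastic problem with this stretching and Dirichlet truncation. In the notation of Section 2, they assume
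\begin{equation}\label{old}
\zeta\ge\max\Big\{\sqrt3,\sqrt{\tfrac{\la+2\mu}{\mu}}\Big\},\quad \zeta^2-1\ge2\g\zeta,\quad \frac{\rho\g^2}{\eta^2}\ge1,\quad \al_0<\frac{\la+\mu}{2\g(\la+2\mu)}.
\end{equation}
They obtain solvability outside a discrete set of frequencies, and an error bound that decays exponentially in $\al_0d$, where $d$ is the thickness of the layer \cite[Theorems 4.4 and 5.3]{YWZ}. The exceptional set comes from the analytic Fredholm theorem. It may move with the layer, and that theorem gives no bound on the inverse as $d$ grows.

Our purpose is to remove these restrictions and to find the true size of the error. For the same truncated problem we prove the following.
\begin{itemize}
\item Theorem \ref{thm:stab} gives an inf-sup condition with a uniform constant. No frequency is excluded and none of the conditions \eqref{old} is needed. The classical choice $\zeta=0$, discontinuous $\al_j$, and the limit $\al_0\to\infty$ with $\zeta>0$ and $d$ fixed are all allowed.
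\item Theorem \ref{thm:conv} bounds the error by the attenuation of a wave that travels to the outer boundary and back. In the setting of \cite{YWZ} the exponent improves by a factor of more than $2\sqrt3$.
\item Theorem \ref{thm:sharp} shows that, for distinct wave numbers, this bound is attained up to a constant.
\end{itemize}
The case $\g=\eta=0$ is included. To our knowledge, stability of the Dirichlet-truncated uniaxial PML at every frequency is new even for elastic obstacle scattering. Our constants are not explicit in the frequency, and the zone in which $\al_j$ rises from $0$ to $\al_0$ is kept bounded.

The proof uses no reflection. We localize to a face, an edge or a corner of the box and compare with the problem in which all three coordinates are rotated by the same angle, which is coercive. The comparison uses Gaussian smoothing along complex contours, an idea of Baouendi and Treves \cite{BT}. Ellipticity up to the edges comes from dilation analyticity, in the spirit of Aguilar and Combes \cite{AC}, and from the quadratic estimates behind the theorem of Coifman, McIntosh and Meyer \cite{CMM,AKM}. We use those estimates with operator-valued symbols, as in \cite{KW}. The factor two in the exponent comes from duality; for spherical acoustic layers such a factor is familiar \cite{GLS}.

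Section 2 describes the scattering problem. Section 3 sets up the PML and the PML extension. Stability is proved in Section 4, and the upper and lower error bounds in Section 5.

\section{Thermoelastic scattering problem}

Let $\Om\subset\R^3$ be a bounded Lipschitz domain whose exterior $\Om^c=\R^3\setminus\ov\Om$ is connected. Suppose $\ov\Om\subset B_1=\prod_{j=1}^3(-l_j,l_j)$, and set $\Om_1=B_1\setminus\ov\Om$. The material constants satisfy $\rho,\mu,\kappa>0$ and $3\la+2\mu>0$. The coupling constants satisfy either $\g\eta>0$ (the \emph{coupled case}) or $\g=\eta=0$ (the \emph{uncoupled case}). For a frequency $\om>0$, the displacement $\bs u$ and the temperature $p$ solve
\begin{equation}\label{biot}
\Delta^*\bs u+\rho\om^2\bs u-\g\na p={\bf Q},\qquad
\Delta p+qp+\ii\om\eta\na\cdot\bs u=0\qquad\text{in }\Om^c,
\end{equation}
and vanish on $\pa\Om$. Here $q=\ii\om/\kappa$ and $\Delta^*=\mu\Delta+(\la+\mu)\na\na\cdot$.

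Put $\tau=\g/(\om\eta)$ in the coupled case and $\tau=1$ otherwise. Multiplying the two equations by $-1$ and $\ii\tau$ gives a complex symmetric system for $U=(\bs u,p)$:
\begin{equation}\label{scat}
\cL(\na)U=F\ \text{ in }\Om^c,\quad U=0\ \text{ on }\pa\Om,\qquad
\cL(\na)=\begin{bmatrix}-\Delta^*-\rho\om^2&\g\na\\-\g\na^\top&\ii\tau(\Delta+q)\end{bmatrix},
\end{equation}
with $F=(-{\bf Q},0)$. More generally, we call $F=F_0+\na\cdot F_1$ a \emph{source} if $F_0,F_1\in L^2$ have compact support in $B_1$, and we write $\|F\|_*=\|F_0\|+\|F_1\|$. A norm without subscript is an $L^2$ norm. All dot products and pairings are bilinear, and we omit the number of components from function spaces.

Let $k_p^2=\rho\om^2/(\la+2\mu)$, $\la_3=\om\sqrt{\rho/\mu}$ and $\ve_0=\g\eta\kappa/(\la+2\mu)$. The compressional wave numbers $\la_1,\la_2$ are defined by $\Rp\la_l\geq0$ and
\begin{equation}\label{char}
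(t-\la_1^2)(t-\la_2^2)=(t-k_p^2)(t-q)-\ve_0qt .
\end{equation}
In the uncoupled case we take $\la_1=k_p$ and $\la_2=\sqrt q$. In the coupled case each root $t$ of \eqref{char} satisfies $1/t+\ve_0/(t-k_p^2)=-\ii\kappa/\om$. Taking real and imaginary parts gives $0<\Rp t<k_p^2$ and $\Ip t>0$, so $0<\arg\la_{1,2}<\pi/4$ (cf.\ \cite{Wang}). A double root can occur. We set
\[
\nu=0\ \text{ if }\la_1\ne\la_2,\qquad \nu=1\ \text{ if }\la_1=\la_2 .
\]

Splitting into transverse and longitudinal parts, with $t=\xi\cdot\xi$, we find
\[
\cL(\ii\xi)^{-1}=\frac{\Diag(I-\la_3^{-2}\xi\xi^\top,0)}{\mu(t-\la_3^2)}+\frac{\mathcal M(\ii\xi)}{(t-\la_1^2)(t-\la_2^2)}
\]
for a matrix polynomial $\mathcal M$. With $f_l=e^{\ii\la_l|x|}/(4\pi|x|)$, the outgoing fundamental solution is therefore
\begin{equation}\label{Phi}
\Phi=\mu^{-1}\Diag(I+\la_3^{-2}\na\na^\top,0)f_3+\mathcal M(\na)\frac{f_1-f_2}{\la_1^2-\la_2^2}.
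\end{equation}
If $\nu=1$, the last quotient is replaced by its limit $\ii e^{\ii\la_1|x|}/(8\pi\la_1)$. We call $U$ \emph{outgoing} if, outside some ball, $U=\Phi*h$ for a compactly supported distribution $h$. For $\nu=0$ this is Kupradze's radiation condition, by the representation formula \cite{Kupradze}.

The following uniqueness result is classical \cite{Kupradze}. We recall the proof, since it also covers $\nu=1$. Existence will follow from Lemma \ref{lem:ext}.

\begin{lemma}\label{lem:uniq}
An outgoing $H^1_{\rm loc}$ solution of \eqref{scat} with $F=0$ is zero.
\end{lemma}
\begin{proof}
By \eqref{Phi}, for large $|x|$ both $p$ and $\bs u-\bs u^3-\bs u^1$ decay exponentially, together with their derivatives. Here $\bs u^3$ is a divergence-free radiating Helmholtz solution with wave number $\la_3$. The term $\bs u^1$ is present only in the uncoupled case, and is a curl-free radiating solution with wave number $k_p$.

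Multiply \eqref{scat} by $\ov U$, integrate by parts over $\Om^c\cap\{|x|<R\}$ and take imaginary parts. The coupling terms cancel, and we obtain
\[
\tau\int_{\Om^c\cap\{|x|<R\}}|\na p|^2dx+\int_{|x|=R}\big(\mu\la_3|\bs u^3|^2+(\la+2\mu)k_p|\bs u^1|^2\big)ds\longrightarrow0
\]
as $R\to\infty$. Thus $p=0$, and $\bs u^1=\bs u^3=0$ by Rellich's lemma. In the coupled case the heat equation gives $\na\cdot\bs u=0$, so $\bs u$ is an exponentially decaying solution of $(\Delta+\la_3^2)\bs u=0$, and Rellich's lemma applies again. In both cases $\bs u$ vanishes for large $|x|$, and hence in $\Om^c$ by analyticity.
\end{proof}

\section{The PML method for thermoelastic waves}

Let $B_2=\prod_j(-l_j-d_j,l_j+d_j)$ and $\Om_2=B_2\setminus\ov\Om$. Fix numbers $\ov l_j$ with $l_j\le\ov l_j<l_j+d_j$. Let $\zeta\ge0$ and $\al_0>0$, and let $\al_j$ be even measurable functions on $\R$ such that
\[
0\le\al_j\le\al_0,\qquad \al_j(t)=0\ \text{ for }|t|\le l_j,\qquad \al_j(t)=\al_0\ \text{ for }|t|>\ov l_j .
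\]
Define
\[
s_j=1+(\zeta+\ii)\al_j,\quad \wid x_j=\int_0^{x_j}s_j\,dt,\quad \wid\pa_j=s_j(x_j)^{-1}\pa_j,\quad J=s_1s_2s_3 .
\]
For $U=(\bs u,p)$ and $V=(\bs v,r)$ consider the symmetric bilinear form
\begin{align*}
\cB(U,V)=\int J\big[&\mu\wid\na\bs u:\wid\na\bs v+(\la+\mu)(\wid\na\cdot\bs u)(\wid\na\cdot\bs v)-\rho\om^2\bs u\cdot\bs v\\
&-\g p\wid\na\cdot\bs v-\g r\wid\na\cdot\bs u-\ii\tau\wid\na p\cdot\wid\na r-\tfrac{\tau\om}{\kappa}pr\big]dx .
\end{align*}
Since $J/s_j$ does not depend on $x_j$, we may integrate by parts in $\wid\pa_j$ against $J\,dx$. Hence $\cB$ is the weak form of $\cL(\wid\na)$. The truncated PML problem is to find $\widehat U\in H^1_0(\Om_2)$ with
\begin{equation}\label{pml}
\cB(\widehat U,V)=\langle F,V\rangle\qquad\forall\,V\in H_0^1(\Om_2).
\end{equation}
For $F=(-{\bf Q},0)$ this is problem (4.1) of \cite{YWZ}.

The results are stated in terms of $s_0=1+(\zeta+\ii)\al_0$ and
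\begin{equation}\label{param}
\begin{gathered}
\theta=\arg s_0,\qquad \beta=\min_{l=1,2,3}\Ip(\la_le^{\ii\theta}),\qquad \de=|s_0|\min_j(l_j+d_j-\ov l_j),\\
L_j=\int_0^{l_j+d_j}|s_j|\,dt,\qquad L=\min_jL_j .
\end{gathered}
\end{equation}
Thus $\de$ is the stretched thickness of the part of the layer where $\al_j=\al_0$.

\begin{remark}[Dependence of constants]\label{rem:const}
Fix $\theta_*\in(0,\pi/4]$ and assume $\theta_*\le\theta\le\pi/2-\theta_*$. Every pair $(\zeta,\al_0)$ satisfies this for some $\theta_*$. Since $\tan\theta=\al_0/(1+\zeta\al_0)$, for fixed $\zeta>0$ a single $\theta_*$ serves for all $\al_0$ bounded away from zero. Unless stated otherwise, positive constants $C,c,R_0,\de_0$ depend only on $\Om$, $l_j$, $\ov l_j$, $\om$, $\theta_*$ and the material. In particular $c\le\beta\le C$.
\end{remark}

It is convenient to parametrize each contour $x_j\mapsto\wid x_j$ by arc length, that is, to replace $x_j$ by $\int_0^{x_j}|s_j|\,dt$. This bi-Lipschitz change of variables is the identity on $B_1$. It preserves $\wid\pa_j$, $J\,dx$ and $\cB$, and it replaces $s_j$ by $s_j/|s_j|$. \emph{From now on we use these variables, also in the definition of norms.} Then $B_2=\prod_j(-L_j,L_j)$, $L_j-\de\ge l_j$, and
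\begin{equation}\label{profile}
\begin{gathered}
|s_j|=1,\qquad 0\le\arg s_j\le\theta,\qquad |\wid x_j-e^{\ii\theta}x_j|\le2\ov l_j,\\
s_j=1\ \text{ for }|x_j|\le l_j,\qquad s_j=e^{\ii\theta}\ \text{ for }|x_j|>L_j-\de .
\end{gathered}
\end{equation}
To see the third property, note that in the old variables $s_j=(\al_j/\al_0)s_0+(1-\al_j/\al_0)$. So $\big|s_j-e^{\ii\theta}|s_j|\big|\le2(1-\al_j/\al_0)$, which vanishes for $|t|>\ov l_j$. It follows from \eqref{profile} that, for $x_j>y_j$,
\begin{equation}\label{chord}
0\le\arg(\wid x_j-\wid y_j)\le\theta,\qquad |\wid x_j-\wid y_j|\ge(x_j-y_j)\cos(\theta/2).
\end{equation}

For an open set $D$ and $U\in H_0^1(D)$ we write
\[
[U]_D=\sup\{|\cB(U,V)|:\ V\in H^1_0(D),\ \|V\|_{H^1}=1\}.
\]
Because $\cB$ is symmetric, an estimate $\|U\|_{H^1}\le C[U]_D$ implies that $\cB$ induces an isomorphism $H_0^1(D)\to H^{-1}(D)$. For a bounded Lipschitz function $\chi$, the product rule gives
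\begin{equation}\label{comm}
|\cB(\chi U,V)-\cB(U,\chi V)|\le C\int|\na\chi|\,(|U|+|\na U|)(|V|+|\na V|)\,dx .
\end{equation}

Set $\Xi_n=\{w\in\C^n:w\cdot w\notin(-\infty,0]\}$. Replacing $|x|$ by the principal root $\sqrt{w\cdot w}$ in \eqref{Phi} extends $\Phi$ to a holomorphic solution of $\cL(\na)\Phi=0$ on $\Xi_3$.

\begin{lemma}[PML extension]\label{lem:E}
For each source $h$ there is $\wid Eh\in H^1(\R^3)$ that equals $\Phi*h$ in $B_1$ and solves $\cL(\wid\na)\wid Eh=h$ weakly in $\R^3$. It satisfies
\begin{equation}\label{decay}
|\wid Eh(x)|+|\na\wid Eh(x)|\le C\|h\|_*\,|x|^{\nu-1}e^{-\beta|x|},\qquad |x|\ge R_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $y\in B_1$, $x\ne y$ and $w=\wid x-y$. By \eqref{chord}, the squares $w_j^2$ lie in the sector $0\le\arg\le2\theta<\pi$, so $w\in\Xi_3$. Define $\wid Eh=\Phi*h$ in $B_1$, and $\wid Eh(x)=\langle h,\Phi(\wid x-\cdot)\rangle$ for $x\notin\supp h$. The two definitions agree where both apply. The function is locally in $H^1$ and solves the equation, by elliptic regularity in $B_1$ and by the chain rule elsewhere.

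By \eqref{profile}, $w=e^{\ii\theta}x+O(1)$. Hence $\sqrt{w\cdot w}=e^{\ii\theta}|x|+O(1)$ for $|x|\ge R_0$. Each derivative of $\Phi$ at $w$ is then $O(|x|^{\nu-1}e^{-\beta|x|})$, which gives \eqref{decay}.
\end{proof}

\section{The PML equation in the truncated domain}

Near the outer boundary, the truncated problem looks like one of the following \emph{model problems}. For $k=0,1,2,3$, let $M_k=\R_+^k\times\R^{3-k}$, set $s_j\equiv e^{\ii\theta}$ for $j\le k$, and keep the given $s_j$ for $j>k$. The values $k=1,2,3$ describe a face, an edge and a corner. We first treat the case in which all coordinates are rotated equally; this includes $M_3$.

\begin{lemma}\label{lem:rot}
If $s_1=s_2=s_3\equiv e^{\ii\theta}$, then $\|U\|_{H^1}\le C[U]_D$ for every open set $D$ and all $U\in H_0^1(D)$.
\end{lemma}
\begin{proof}
Write $s=e^{\ii\theta}$, $X=\int p\,\na\cdot\ov{\bs u}\,dx$ and $N=\mu\|\na\bs u\|^2+(\la+\mu)\|\na\cdot\bs u\|^2$. Then
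\begin{align*}
I_1&:=s^{-1}\cB(U,(\ov{\bs u},0))=N-\rho\om^2s^2\|\bs u\|^2-\g sX,\\
I_2&:=s^{-3}\cB(U,(0,\ov p))=-\g s^{-1}\ov X-\ii\tau s^{-2}\|\na p\|^2-\tfrac{\tau\om}{\kappa}\|p\|^2 .
\end{align*}
The coupling term cancels in $I_1-\ov{I_2}$, and
\[
\Rp\big[\ii s^{-1}(I_1-\ov{I_2})\big]=\big(N+\rho\om^2\|\bs u\|^2+\tfrac{\tau\om}{\kappa}\|p\|^2\big)\sin\theta+\tau\|\na p\|^2\cos\theta .
\]
The right side is at least $c\|U\|_{H^1}^2$, and the left side is at most $2[U]_D\|U\|_{H^1}$.
\end{proof}

For the other models we need a G\aa rding-type inequality. We start with the principal part $\cA(\na)=\Diag(-\Delta^*,-\Delta)$ at complex tangential frequencies. For $k\le2$, $W_k=\R_+^k$ and $\xi\in\C^{3-k}$, put
\[
\na_\xi=(\pa_1,\dots,\pa_k,\ii\xi),\qquad \cA_k(\xi)=\cA(\na_\xi):H_0^1(W_k)\to H^{-1}(W_k).
\]
For $k=0$ both spaces are $\C^4$. Let $\|U\|_{1,\xi}=\|\na_\xi U\|$, and let $\|\cdot\|_{-1,\xi}$ be the dual norm.

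\begin{lemma}\label{lem:symbol}
For $k=0,1,2$ and $\xi\in\Xi_{3-k}$, the operator $\cA_k(\xi)$ is an isomorphism. If $K\subset\Xi_{3-k}\cup\{0\}$ is a closed cone, then
\begin{equation}\label{cone}
\|U\|_{1,\xi}\le C_K\|\cA_k(\xi)U\|_{-1,\xi},\qquad \xi\in K\setminus\{0\}.
\end{equation}
\end{lemma}
\begin{proof}
The set $W_k$ is invariant under dilations, and for $r>0$
\begin{equation}\label{dil}
\cA_k(r\xi)[U(r\,\cdot)]=r^2(\cA_k(\xi)U)(r\,\cdot).
\end{equation}
So \eqref{cone} follows from the first assertion and the compactness of $K\cap\{|\xi|=1\}$. We prove the first assertion by induction on $k$. For $k=0$ we have $\det\cA_0(\xi)=\mu^2(\la+2\mu)(\xi\cdot\xi)^4\ne0$.

Let $k\in\{1,2\}$ and $t=\sqrt{\xi\cdot\xi}$, so that $\Rp t>0$. Write $\xi=O(te_1)$ with $O^\top O=I$. For $k=2$ take $O=\pm1$, and for $k=1$ take the complex rotation with first column $\xi/t$. Then $\cA_k(\xi)$ is conjugate to $P(t):=\cA_k(te_1)$ by the constant matrix $\Diag(I_k,O,1)$. It therefore suffices to invert $P(t)$.

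We claim that $P(t)$ is semi-Fredholm. Replace one factor $\R_+$ of $W_k$ by $\R$, and take the Fourier transform in that variable. This produces the operators $\cA_{k-1}(\xi_0,te_1)$ with $\xi_0\in\R$. The closed cone $\{(\xi_0,rte_1):\xi_0\in\R,\ r\ge0\}$ lies in $\Xi_{4-k}\cup\{0\}$. By the induction hypothesis and Plancherel's theorem, $\|U\|_{H^1}\le C_t\|P(t)U\|_{H^{-1}}$ for $H_0^1$ functions on the enlarged domain.

Now write $1=\phi_0+\dots+\phi_k$ on $W_k$, where $0\le\phi_j\le1$, $|\na\phi_j|\le C/R$, $\phi_0$ has bounded support, and $\phi_j$ is supported in $\{x_j\ge R\}$ for $j\ge1$. Apply the last estimate to $\phi_jU$ for $j\ge1$, and the ordinary G\aa rding inequality to $\phi_0U$. The commutators are bounded as in \eqref{comm}, so
\[
\|U\|_{H^1}\le C_t\big(\|P(t)U\|_{H^{-1}}+R^{-1}\|U\|_{H^1}+\|\phi_0U\|\big).
\]
For large $R$ the middle term is absorbed. The last term is compact, and the claim follows.

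For real $t>0$, the operator $P(t)$ is coercive. The index is constant on the connected set $\Rp t>0$ \cite[Theorem IV.5.17]{Kato}, so $P(t)$ is a holomorphic Fredholm family of index zero. By the analytic Fredholm theorem \cite[Theorem C.8]{DZ}, the set where it fails to be invertible is discrete. By \eqref{dil}, this set is a union of rays. Hence it is empty.
\end{proof}

To pass from constant frequencies to the variable coefficients $s_j$, we use the following known result. It goes back to \cite{CMM}. The form below is obtained by applying \cite[Theorem 3.1(iii), the paragraph after its proof, and Remark 2.8]{AKM} to the coefficient $e^{-\ii\vartheta/2}b$.

\begin{lemma}[Quadratic estimates]\label{lem:quad}
Let $0<\vartheta<\pi/2$, and let $b$ be measurable with $|b|=1$ and $0\le\arg b\le\vartheta$. The operator $T=-\ii b\,d/dx$ on $L^2(\R)$, with domain $H^1(\R)$, has its spectrum in the closed double sector $S=\pm\{0\le\arg\xi\le\vartheta\}$. Outside any larger double sector, $\|(\xi-T)^{-1}\|\le C/|\xi|$. For $\psi(\xi)=\xi^4(1+\xi^2)^{-4}$ and $m=1,2$,
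\[
c\|f\|^2\le\int_0^\infty\|\psi^m(tT)f\|^2\,\frac{dt}t\le C\|f\|^2 .
\]
The constants depend only on the sectors.
\end{lemma}

\begin{lemma}[Ellipticity]\label{lem:ell}
For the model problems with $k\le2$,
\[
\|U\|_{H^1}\le C\big([U]_{M_k}+\|U\|\big),\qquad U\in H_0^1(M_k).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the equation.} Let $n=3-k$ and $T_j=-\ii e^{\ii\theta}\wid\pa_j$ for $j>k$. Then $e^{\ii\theta}\wid\na=(\pa_1,\dots,\pa_k,\ii T)=:\na_T$. Each $T_j$ satisfies Lemma \ref{lem:quad} with $b=e^{\ii\theta}/s_j$ and $\vartheta=\pi/2-\theta_*$.

Represent the functional $\cB(U,\cdot)$ by the Riesz theorem, and move the lower order terms to the right, after integrating $r\wid\na\cdot\bs u$ by parts. This gives, weakly with respect to $J\,dx$,
\begin{equation}\label{static}
\cA(\na_T)U=H_0+\na_T\cdot H_1,\qquad \|H\|\le C([U]_{M_k}+\|U\|),
\end{equation}
where $H=(H_0,H_1)$. It suffices to show that $\|\na_TU\|\le C(\|H\|+\|U\|)$.

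\emph{Step 2: bounded symbols.} Let $\Sigma=\pm\{\xi\ne0:-\theta_*/4<\arg\xi<\vartheta+\theta_*/4\}$. The squares of elements of $\ov\Sigma$ lie in a convex sector of opening $\pi-\theta_*$ that avoids the negative axis. So \eqref{cone} holds on the cone $\ov\Sigma{}^n$.

For $\xi\in\Sigma^n$, obtain $\xi^\sharp$ from $\xi$ by adding $\operatorname{sgn}\Rp\xi_3$ to the last component $\xi_3$. The map $\xi\mapsto\xi^\sharp\in\Sigma^n$ is holomorphic, and $|\xi^\sharp|\ge c(1+|\xi|)$. Define $\mathcal D(\xi)H=H_0+\na_\xi\cdot H_1$ and
\begin{gather*}
\mathcal R(\xi)=\na_\xi\cA_k(\xi^\sharp)^{-1},\qquad m_1(\xi)=\mathcal R(\xi)\mathcal D(\xi),\\
m_2(\xi)=\mathcal R(\xi)\big(\cA_k(\xi^\sharp)-\cA_k(\xi)\big).
\end{gather*}
The difference $\cA_k(\xi^\sharp)-\cA_k(\xi)$ is a polynomial of degree one in $\na_\xi$ with bounded coefficients. Both it and $\mathcal D(\xi)$ therefore map $L^2(W_k)$ boundedly into the space with norm $\|\cdot\|_{-1,\xi^\sharp}$, uniformly in $\xi$. By \eqref{cone}, the maps $\mathcal R:H^{-1}(W_k)\to L^2(W_k)$ and $m_1,m_2:L^2(W_k)\to L^2(W_k)$ are bounded and holomorphic on $\Sigma^n$. Moreover,
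\begin{equation}\label{ident}
\na_\xi=\mathcal R(\xi)\cA_k(\xi)+m_2(\xi)\qquad\text{on }H_0^1(W_k).
\end{equation}

\emph{Step 3: functional calculus.} Let $\Gamma$ be the oriented boundary of a fixed double sector lying strictly between $S$ and $\Sigma$. Suppose $\varphi$ is holomorphic on $\Sigma^n$, takes values in bounded operators between Hilbert spaces $X$ and $Y$, and decays like a power as each $\xi_j$ tends to $0$ or $\infty$. Define
\[
\varphi(T)=\frac1{(2\pi\ii)^n}\int_{\Gamma^n}\varphi(\xi)\prod_{j>k}(\xi_j-T_j)^{-1}d\xi:\ L^2(\R^n;X)\to L^2(\R^n;Y).
\]
The resolvents commute with one another and with the values of $\varphi$. Hence this Dunford calculus is multiplicative, and multiplication by $\xi_j$ corresponds to $T_j$.

For $t\in\R_+^n$ put $\psi_t(\xi)=\prod_j\psi(t_j\xi_j)$. Test \eqref{static} with $\psi_t(T)V$, where $V\in L^2(\R^n;H^1_0(W_k))$. The transpose of $T_j$ with respect to $J\,dx$ is $-T_j$, and $\psi$ is even. We therefore get
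\[
(\psi_t\cA_k)(T)U=(\psi_t\mathcal D)(T)H\qquad\text{in }L^2(\R^n;H^{-1}(W_k)).
\]
Applying $(\psi_t\mathcal R)(T)$ and using \eqref{ident} yields
\[
\psi_t^2(T)\na_TU=(\psi_tm_1)(T)\,\psi_t(T)H+(\psi_tm_2)(T)\,\psi_t(T)U .
\]
By the resolvent bound, $\|(\psi_tm_i)(T)\|\le C\int_{\Gamma^n}|\psi_t(\xi)|\prod_j|d\xi_j|/|\xi_j|\le C$, uniformly in $t$. Take squared norms and integrate against $\prod_jdt_j/t_j$. Lemma \ref{lem:quad}, used in one variable at a time by Fubini's theorem, gives $\|\na_TU\|^2\le C(\|H\|^2+\|U\|^2)$.
\end{proof}

Next we remove the term $\|U\|$ by moving the solution to the straight contour.

\begin{lemma}\label{lem:model}
For $k=0,1,2,3$ and $U\in H_0^1(M_k)$, we have $\|U\|_{H^1}\le C[U]_{M_k}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rot} we may assume $k\le2$. For $\ve>0$ consider the even entire function
\[
g_\ve(w)=\frac{e^{-\ii\theta/2}}{\sqrt\pi\,\ve}\exp\big(-e^{-\ii\theta}w^2/\ve^2\big).
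\]
For $j>k$ define operators acting in the $j$th variable by
\begin{align*}
(G_jf)(x_j)&=\int_\R g_\ve(e^{\ii\theta}x_j-\wid y_j)f(y_j)s_j(y_j)\,dy_j,\\
(G_j'f)(x_j)&=\int_\R g_\ve(\wid x_j-e^{\ii\theta}y_j)f(y_j)e^{\ii\theta}\,dy_j .
\end{align*}
By \eqref{profile}, the argument of $g_\ve$ in each integral is $e^{\ii\theta}(x_j-y_j)+O(1)$. So the kernels and their $x_j$-derivatives are bounded by $C_\ve e^{-c|x_j-y_j|^2/\ve^2}$. Consequently $G=\prod_{j>k}G_j$ and $G'=\prod_{j>k}G_j'$ are bounded on $L^2(M_k)$ and on $H_0^1(M_k)$, with norms at most $C_\ve$.

Integration by parts gives $e^{-\ii\theta}\pa_jG=G\wid\pa_j$ and $\wid\pa_jG'=G'e^{-\ii\theta}\pa_j$ for all $j$. By Fubini's theorem, $\int(Gf)v\,e^{3\ii\theta}dx=\int f(G'v)J\,dx$. If $\cB^0$ denotes the form of Lemma \ref{lem:rot}, it follows that
\[
\cB^0(GU,V)=\cB(U,G'V),\qquad V\in H_0^1(M_k).
\]
That lemma now gives $\|GU\|_{H^1}\le C_\ve[U]_{M_k}$, and hence
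\begin{equation}\label{low}
\|G'GU\|\le C_\ve[U]_{M_k}.
\end{equation}

Evaluating a Gaussian integral shows that $G_j'G_j$ has the kernel $g_{\sqrt2\ve}(\wid x_j-\wid y_j)s_j(y_j)$. By Cauchy's theorem its integral in $y_j$ equals $1$. By \eqref{chord}, $\Rp[e^{-\ii\theta}(\wid x_j-\wid y_j)^2]\ge c|x_j-y_j|^2$. So this kernel is bounded by $C\ve^{-1}e^{-c|x_j-y_j|^2/\ve^2}$, with $C$ and $c$ independent of $\ve$. Therefore $\|G_j'G_jf\|\le C\|f\|$ and $\|f-G_j'G_jf\|\le C\ve\|\pa_jf\|$. Summing over the variables, we obtain $\|U-G'GU\|\le C\ve\|U\|_{H^1}$.

Together with \eqref{low} and Lemma \ref{lem:ell}, this gives
\[
\|U\|_{H^1}\le C_\ve[U]_{M_k}+C\ve\|U\|_{H^1}.
\]
Fix $\ve$ so small that the last term can be absorbed.
\end{proof}

We now insert the obstacle, keeping the layer infinite. The identification of the PML solution with the outgoing one follows a standard pattern; compare \cite{BP2013,AGS}.

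\begin{lemma}\label{lem:ext}
We have $\|U\|_{H^1}\le C[U]_{\Om^c}$ for all $U\in H_0^1(\Om^c)$. For a source $F$, let $U\in H_0^1(\Om^c)$ be the solution of $\cB(U,\cdot)=F$. Then \eqref{scat} has a unique outgoing solution, it coincides with $U$ in $\Om_1$, and
\begin{equation}\label{Udecay}
|U(x)|+|\na U(x)|\le C\|F\|_*\,|x|^{\nu-1}e^{-\beta|x|},\qquad|x|\ge R_0 .
\end{equation}
\end{lemma}
\begin{proof}
Fix a smooth function $\chi$ that vanishes near $\ov\Om$ and satisfies $1-\chi\in C_0^\infty(B_1)$. The commutator $[\cL,\chi]$ is a first order operator with smooth coefficients supported in $\Om_1$. It therefore maps $L^2(\Om_1)$ to $H^{-1}$. Apply Lemma \ref{lem:model} with $k=0$ to $\chi U$, and the ordinary G\aa rding inequality to $(1-\chi)U$. This yields
\begin{equation}\label{semi}
\|U\|_{H^1}\le C\big([U]_{\Om^c}+\|U\|_{L^2(\Om_1)}\big).
\end{equation}

Suppose that $\cB(U,\cdot)=F$ for a source $F$. Then $h=\chi F+[\cL,\chi]U$ is a source, and $\cL(\wid\na)(\chi U)=h$ in $\R^3$. By Lemmas \ref{lem:E} and \ref{lem:model}, $\chi U=\wid Eh$. Consequently $Z=(1-\chi)U+\Phi*h$ equals $U$ in $\Om_1$ and is an outgoing solution of \eqref{scat}.

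If $F=0$, then $Z=0$ by Lemma \ref{lem:uniq}, and \eqref{semi} gives $U=0$. Since the last term in \eqref{semi} is compact, the inf-sup condition holds on $\Om^c$, with a constant that might still depend on the $s_j$. So $U$ and $Z$ exist for every source.

By Lemma \ref{lem:uniq}, $U|_{\Om_1}=Z|_{\Om_1}$ does not depend on the $s_j$. Using one fixed choice of them, we get $\|U\|_{L^2(\Om_1)}\le C\|F\|_*$. Then \eqref{semi} gives, for every choice,
\begin{equation}\label{src}
\|U\|_{H^1(\Om^c)}\le C\|F\|_* .
\end{equation}
Also $\|h\|_*\le C\|F\|_*$, so \eqref{Udecay} follows from \eqref{decay}.

Finally, let $U\in H_0^1(\Om^c)$ be arbitrary. For $f\in C_0^\infty(\Om_1)$, solve $\cB(V,\cdot)=f$. By symmetry and \eqref{src}, $|\langle f,U\rangle|=|\cB(U,V)|\le C[U]_{\Om^c}\|f\|$. Hence $\|U\|_{L^2(\Om_1)}\le C[U]_{\Om^c}$, and \eqref{semi} completes the proof.
\end{proof}

We can now prove the stability of the truncated problem.

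\begin{theorem}\label{thm:stab}
Let $\om>0$ be any frequency. There are constants $\de_0$ and $C$, as in Remark \ref{rem:const}, such that for $\de\ge\de_0$
\[
\|U\|_{H^1(\Om_2)}\le C\sup_{0\ne V\in H_0^1(\Om_2)}\frac{|\cB(U,V)|}{\|V\|_{H^1(\Om_2)}}\qquad\forall\,U\in H_0^1(\Om_2).
\]
In particular, \eqref{pml} is uniquely solvable for every $F\in H^{-1}(\Om_2)$.
\end{theorem}
\begin{proof}
Let $\chi_j^+(x_j)$ be $0$ for $x_j\le L_j-2\de/3$, be $1$ for $x_j\ge L_j-\de/3$, and be linear in between. Put $\chi_j^-(x_j)=\chi_j^+(-x_j)$ and $\chi_j^0=1-\chi_j^+-\chi_j^-$. The $27$ products $\chi=\chi_1^{a_1}\chi_2^{a_2}\chi_3^{a_3}$, with $a_j\in\{-,0,+\}$, form a partition of unity with $|\na\chi|\le C/\de$.

Suppose that exactly $k$ of the $a_j$ are nonzero. If $k=0$, let $D=\Om^c$. If $k\ge1$, let $D=\{x:a_jx_j<L_j\text{ whenever }a_j\ne0\}$, and put $s_j\equiv e^{\ii\theta}$ for these $j$. In the latter case $\supp\chi$ avoids $\ov\Om$, and by \eqref{profile} the coefficients are unchanged on $\supp\chi$. After translating, reflecting and permuting the coordinates, together with the components of $\bs u$, the problem on $D$ is the model problem on $M_k$.

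In either case $\chi U\in H_0^1(D)$, and $\chi V\in H_0^1(\Om_2)$ for all $V\in H_0^1(D)$. Lemma \ref{lem:model} or \ref{lem:ext}, combined with \eqref{comm}, gives
\[
\|\chi U\|_{H^1}\le C[\chi U]_D\le C[U]_{\Om_2}+C\de^{-1}\|U\|_{H^1}.
\]
Sum over the $27$ products, and absorb the last term for $\de\ge\de_0$.
\end{proof}

\section{Convergence analysis of the PML method}

We enlarge $\de_0$ so that $\de_0\ge R_0+3$. Let
\[
\chi(x)=\min\{1,\operatorname{dist}(x,\pa B_2)\},\qquad \cC=\{x\in B_2:\chi(x)<1\}.
\]
The collar $\cC$ is covered by the six slabs $L_j-1<\pm x_j<L_j$, and $\chi=1$ on $B_1$. For a source $F$, let $U$ be the solution in Lemma \ref{lem:ext} and $\widehat U$ the solution of \eqref{pml}. Recall that in $\Om_1$, $U$ is the solution of the scattering problem.

\begin{lemma}\label{lem:collar}
If $\de\ge\de_0$, then
\[
\|U\|_{H^1(\cC)}+\|\widehat U\|_{H^1(\cC)}\le CL^{\nu-1/2}e^{-\beta L}\|F\|_* .
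\]
\end{lemma}
\begin{proof}
On a plane $x_j=\pm t$ with $t\ge L-1$, polar coordinates give
\[
\int|x|^{2\nu-2}e^{-2\beta|x|}ds=2\pi\int_t^\infty r^{2\nu-1}e^{-2\beta r}dr\le CL^{2\nu-1}e^{-2\beta L}.
\]
With \eqref{Udecay}, this proves the bound for $U$. Next, $\widehat U-\chi U\in H_0^1(\Om_2)$ satisfies
\begin{equation}\label{erreq}
\cB(\widehat U-\chi U,V)=\cB((1-\chi)U,V)\qquad\forall\,V\in H_0^1(\Om_2).
\end{equation}
The right side is an integral over $\cC$. By Theorem \ref{thm:stab}, $\|\widehat U-\chi U\|_{H^1}\le C\|U\|_{H^1(\cC)}$, and the bound for $\widehat U$ follows.
\end{proof}

\begin{theorem}[Convergence]\label{thm:conv}
Let $\om>0$, let the material be as in Section 2 and the layer as in Section 3, and let $\de\ge\de_0$. For every source $F$, the outgoing solution $U$ of \eqref{scat} and the solution $\widehat U$ of \eqref{pml} satisfy
\begin{equation}\label{main}
\|\widehat U-U\|_{H^1(\Om_1)}\le C\,L^{2\nu-1}e^{-2\beta L}\|F\|_* .
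\end{equation}
Here $\beta$ and $L$ are given by \eqref{param}, and $\nu=0$ unless $\la_1=\la_2$.
\end{theorem}
\begin{proof}
Let $f=f_0+\na\cdot f_1$ with $f_0,f_1\in C_0^\infty(\Om_1)$, and let $\widehat V$ solve \eqref{pml} with source $f$. By the symmetry of $\cB$ and \eqref{erreq},
\begin{equation}\label{dual}
\langle f,\widehat U-U\rangle=\cB(\widehat V,\widehat U-\chi U)=\cB((1-\chi)U,\widehat V).
\end{equation}
The right side is at most $C\|U\|_{H^1(\cC)}\|\widehat V\|_{H^1(\cC)}$ in modulus. Apply Lemma \ref{lem:collar} to both factors, and take the supremum over $\|f\|_*\le1$.
\end{proof}

We restate the result in terms of the original parameters. Let $d=\min_jd_j$ and $\Lambda=\min_l\Rp\la_l$. In the original variables, let $\sigma=\min_j\int_0^{l_j+d_j}\al_j\,dt$.

\begin{corollary}\label{cor}
Assume $\ov l_j-l_j\le d/2$. If $\al_0d$ is sufficiently large, then the truncated problem for \eqref{biot} has a unique solution and
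\[
\|\widehat U-U\|_{H^1(\Om_1)}\le C\sigma^{2\nu-1}e^{-2\Lambda\sigma}\|{\bf Q}\|_{L^2(\Om_1)} .
\]
The constant and the threshold are uniform in the sense of Remark \ref{rem:const}.
\end{corollary}
\begin{proof}
We have $\de\ge\al_0d/2$ and $\sigma\ge\al_0d/2$. By \eqref{profile}, $\sigma\le L\sin\theta$. Since $\Ip\la_l\ge0$, we also have $\beta\ge\Lambda\sin\theta$. Thus $\beta L\ge\Lambda\sigma$, and it remains to note that $t^{2\nu-1}e^{-2t}$ decreases for $t\ge1/2$.
\end{proof}

\begin{remark}
For the functions $\al_j$ used in \cite{YWZ} one has $\sigma\ge\frac34\al_0d$, so our exponent is at least $\frac32\Lambda\al_0d$. The exponent in \cite[Theorem 5.3]{YWZ}, read with the factor $\Lambda$ from Lemma 3.3 of that paper, is $r_0\Lambda\al_0d$ with $r_0<\sqrt3/4$. That estimate also contains factors that grow polynomially in $d$ and $\al_0$.
\end{remark}

Finally we show that \eqref{main} cannot be improved when $\la_1\ne\la_2$.

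\begin{theorem}[Sharpness]\label{thm:sharp}
Assume $\la_1\ne\la_2$, and fix $\zeta$, $\al_0$ and the functions $\al_j$. Number the coordinates so that $L=L_1$. There are $F\in C_0^\infty(\Om_1)^4$ and $c>0$, independent of the $d_j$, such that for all sufficiently large $\de$
\[
\|\widehat U-U\|_{L^2(\Om_1)}\ge c\,L^{-1}e^{-2\beta L}.
\]
\end{theorem}
\begin{proof}
All limits are taken as $\de\to\infty$, and constants may depend on the fixed data. Put $E=L^{-1/2}e^{-\beta L}$. Choose $\la_*\in\{\la_1,\la_2,\la_3\}$ with $\Ip(\la_*e^{\ii\theta})=\beta$, and let $\phi=e^{\ii\la_*|x|}/|x|$.

\emph{Step 1: the source.} Define a solution $Z_0$ of $\cL(\na)Z_0=0$ in $\R^3\setminus\{0\}$ as follows.
\begin{itemize}
\item[(a)] If $\la_*=\la_3$, take $Z_0=(\ii\la_*)^{-1}(-\pa_2\phi,\pa_1\phi,0,0)$. In the uncoupled case, take $Z_0=(\ii\la_*)^{-1}(\na\phi,0)$ if $\la_*=\la_1$, and $Z_0=(0,\phi)$ if $\la_*=\la_2$.
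\item[(b)] Otherwise the system is coupled, and we may label the roots so that $\la_*=\la_1$. Take $Z_0=(\na\phi,c_1\phi)$, where $c_m=(\la+2\mu)(k_p^2-\la_m^2)/\g\ne0$.
\end{itemize}
Let $Z=\frac12[(\ii\la_*)^{-1}\pa_1+(\ii\la_*)^{-2}\pa_1^2]Z_0$. Then $Z=P(\na)\phi$ for a polynomial vector $P$. Its far field pattern $Z^\infty(\hat x)=P(\ii\la_*\hat x)$ vanishes at $-e_1$, $\pm e_2$ and $\pm e_3$. The vector $\bs b=Z^\infty(e_1)$ is one of $e_2,e_1,e_4$ in case (a), and is $(\ii\la_1,0,0,c_1)$ in case (b).

Let $\chi_0$ vanish near $\ov\Om\cup\{0\}$, with $1-\chi_0\in C_0^\infty(B_1)$, and set $F=\cL(\na)(\chi_0Z)$. By uniqueness in Lemma \ref{lem:ext}, $U(x)=\chi_0(x)Z(\wid x)$.

\emph{Step 2: reflection at normal incidence.} The plane wave $w^+(t)=\bs b\,e^{\ii\la_*t}$ solves $\cL(e_1\,d/dt)w^+=0$. We add a reflected solution $w^-$ such that $w=w^++w^-$ vanishes at $t=0$, and show that
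\[
K:=\bs b\cdot\Theta w'(0)\ne0,\qquad \Theta=\Diag(\la+2\mu,\mu,\mu,-\ii\tau).
\]
In case (a), $w^-=-\bs b\,e^{-\ii\la_*t}$ and $K=2\ii\la_*\bs b\cdot\Theta\bs b\ne0$. In case (b), take $w^-=\sum_{m=1}^2R_m(-\ii\la_m,0,0,c_m)e^{-\ii\la_mt}$ with
\[
\la_1(1-R_1)=\la_2R_2,\qquad c_1(1+R_1)=-c_2R_2 .
\]
This gives $R_2=2\la_1c_1/(\la_2c_1-\la_1c_2)$. The denominator is a nonzero multiple of $(\la_2-\la_1)(k_p^2+\la_1\la_2)$. The first and fourth components of $w'(0)$ are $R_2(\la_1^2c_2/c_1-\la_2^2)$ and $\ii\la_2R_2(c_1-c_2)$. By \eqref{char}, $c_1c_2=-\ii(\la+2\mu)k_p^2/\tau$, and substitution yields
\[
K=\frac{2\tau(\la+2\mu)}{\g}\,\la_1c_1(\la_1+\la_2)^2\,\frac{k_p^2-\la_1\la_2}{k_p^2+\la_1\la_2}.
\]
Since $(\la_1\la_2)^2=qk_p^2$ is not real, $k_p^2\pm\la_1\la_2\ne0$, and so $K\ne0$.

From now on, $w$ and $w^\pm$ are evaluated at $t=e^{\ii\theta}(x_1-L)$. They solve the PML equation for $x_1>L-\de$, and $|w^-|+|\na w^-|\le Ce^{-\beta(L-x_1)}$ for $x_1\le L$.

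\emph{Step 3: the incident field in the collar.} Let $\wid L$ be the value of $\wid x_1$ at $x_1=L$, and let $N=e^{\ii\la_*\wid L}/\wid L$. Since $\wid L=e^{\ii\theta}L+O(1)$, the quantity $L|N|^2$ is comparable to $E^2$. Write $x'=(x_2,x_3)$ and, with the cut-off functions from the proof of Theorem \ref{thm:stab}, set
\[
a(x)=N\chi_1^+\chi_2^0\chi_3^0\exp\big(\ii\la_*e^{\ii\theta}|x'|^2/(2L)\big).
\]
On each plane $x_1=\text{const}$ we have $\|a\|\le CE$ and $\|\na a\|=o(E)$, uniformly in $x_1$. We claim that
\begin{equation}\label{inc}
\|U-aw^+\|_{H^1(\cC)}=o(E).
\end{equation}
With $r=\sqrt{\wid x\cdot\wid x}$, for large $|x|$,
\[
U=\frac{e^{\ii\la_*r}}r\Big(Z^\infty(\wid x/r)+O(|x|^{-1})\Big),
\]
and $\wid\pa_jU$ has the same expansion with the extra factor $\ii\la_*\wid x_j/r$.

On the slab at $x_1=L$, write $x=(L-t,\sqrt L\,y)$. For fixed $(t,y)$, we have $r=\wid L-e^{\ii\theta}t+e^{\ii\theta}|y|^2/2+o(1)$ and $\wid x/r\to e_1$. Hence $N^{-1}(U-aw^+)$ and its $x$-gradient tend to zero pointwise. Since $|x|-L\ge|y|-3$, they are bounded by $Ce^{-c|y|}$. As $dx=L\,dt\,dy$, dominated convergence gives the bound $o(E)$ on this slab.

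On the other five slabs $a=0$, and $Z^\infty$ vanishes in the normal direction. The same argument, with $L_j$ in place of $L$, gives $o(L_j^{-1/2}e^{-\beta L_j})=o(E)$. This proves \eqref{inc}.

\emph{Step 4: the truncated field in the collar.} The function $Y=\widehat U-\chi U-a(w-\chi w^+)$ belongs to $H_0^1(\Om_2)$. By \eqref{erreq}, for $V\in H_0^1(\Om_2)$,
\[
\cB(Y,V)=\cB\big((1-\chi)(U-aw^+),V\big)-\cB(aw^-,V).
\]
The first term is $o(E)\|V\|_{H^1}$ by \eqref{inc}. So is the second, by \eqref{comm}, the decay of $w^-$ and the identity $\cB(w^-,aV)=0$. Theorem \ref{thm:stab} gives $\|Y\|_{H^1}=o(E)$. Since $\widehat U-aw=Y+\chi(U-aw^+)$, we conclude that $\|\widehat U-aw\|_{H^1(\cC)}=o(E)$.

\emph{Step 5: the error.} Take $f=F$ in \eqref{dual}, and use Steps 3 and 4 and then \eqref{comm}:
\begin{align*}
\langle F,\widehat U-U\rangle&=\cB((1-\chi)aw^+,aw)+o(E^2)\\
&=\cB((1-\chi)a^2w^+,w)+o(E^2).
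\end{align*}
The function $w$ solves the PML equation on the support of $a$, depends only on $x_1$, and vanishes at $x_1=L$. Integration by parts therefore turns the last form into
\[
K\int_{\R^2}a(L,x')^2s_2s_3\,dx'=KN^2L\Big(\frac{\ii\pi e^{\ii\theta}}{\la_*}+o(1)\Big),
\]
where we substituted $x'=\sqrt L\,y$ and used dominated convergence. Thus $|\langle F,\widehat U-U\rangle|\ge cE^2$ for large $\de$, which proves the theorem.
\end{proof}

\section{Conclusion}

The Dirichlet-truncated uniaxial PML for thermoelastic and elastic obstacle scattering is stable at every frequency, provided the stretched thickness of the layer exceeds a threshold. No relation between the material and the layer is needed. When the compressional wave numbers are distinct, the worst-case error has the exact order $L^{-1}e^{-2\beta L}$.

Two questions are not answered here. One is how the threshold $\de_0$ and the constants depend on $\om$; for the Helmholtz equation see \cite{AGS,LWY}. The other is whether the results persist when the transition width $\ov l_j-l_j$ grows in proportion to $d$.

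\end{document}
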